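\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[mathcal]{euscript}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\Ann}{Ann}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Gradings on semisimple algebras via simple quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
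A short, self-contained proof is given of the theorem of C\'ordova-Mart\'{\i}nez and Elduque that classifies the gradings by abelian groups on finite-dimensional semisimple algebras over an algebraically closed field in terms of gradings on simple algebras. It rests on a direct argument showing that a central simple quotient of a graded-simple algebra is graded by the images of the homogeneous components.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

Since the work of Patera and Zassenhaus \cite{PZ}, much has been learned about gradings by abelian groups on finite-dimensional simple Lie, associative and Jordan algebras (see \cite{EKmon}). The theory has two basic problems: to classify the gradings by a fixed group up to isomorphism, and to classify the fine gradings up to equivalence.

Call a not necessarily associative algebra \emph{semisimple} if it is a finite direct sum of simple ideals. Over an algebraically closed field of any characteristic, C\'ordova-Mart\'{\i}nez and Elduque reduced both problems for finite-dimensional semisimple algebras to the simple case \cite[Theorem 4.1 and Corollary 5.8]{CE}. A graded semisimple algebra splits into graded-simple ideals, and each of these is a \emph{loop algebra} of a simple algebra.

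The hard step, the description of a graded-simple algebra $\cB$ as a loop algebra, is taken in \cite{CE} from the Correspondence Theorem of Allison, Berman, Faulkner and Pianzola \cite[Theorem 7.1.1]{ABFP}. Its proof goes through the centroid of $\cB$. One shows that the centroid is graded, that it is a twisted group algebra, and that the twist is trivial. A character of the centroid then gives a graded quotient of $\cB$, which has to be proved central simple. Elduque and Kochetov \cite{EK} extended this method to modules, and Elduque \cite{Eld} used the theorem to treat nonsplit centroids. For Lie algebras, Mazorchuk and Zhao \cite{MZ} gave another proof when the group is finite and the field has a primitive root of unity of its order; for arbitrary abelian groups they rely on \cite{ABFP}.

The aim of this note is to prove both classifications without that theory. Instead of constructing a graded quotient and proving it simple, we take any simple quotient $\cA$ and prove it graded. The algebra $\cB$ embeds in $\cA\otimes\FF G$, where $G$ is the grading group, and Schur's Lemma for $\cA$ forces the distinct translates of $\cB$ by elements of $G$ to be linearly independent. Their components of neutral degree are the required grading of $\cA$ (Theorem \ref{th:quotient}). Since the quotient map is chosen without reference to the grading, the same theorem applies to every refinement, and this settles the question of fineness too. The structure of the centroid of $\cB$ is never needed.

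The embedding is due, in essence, to Billig and Lau \cite[Theorem 1.4]{BL}; see also \cite[\S 3]{EK}. They recover a graded-simple module from the images of its components in a simple quotient. These images form what they call a thin covering, whose sum need not be direct. What is added here is the independence argument and its use for refinements. Proposition \ref{pr:graded_simple} and the character in the proof of Theorem \ref{th:iso}.(3) come from \cite{ABFP}. The other statements are essentially those of \cite{CE}, whose arguments we follow, with some shortcuts, in Lemma \ref{le:decomposition} and Section \ref{se:fine}. No result of these papers is assumed: from outside we use only elementary facts on characters of abelian groups.

Section \ref{se:gradings} fixes the terminology. Section \ref{se:loop} contains the theorem on simple quotients and the required properties of loop algebras. The two classifications are Theorem \ref{th:iso} in Section \ref{se:iso} and Theorem \ref{th:fine} in Section \ref{se:fine}.

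\section{Preliminaries on gradings}\label{se:gradings}

An algebra is a vector space over a field $\FF$, of any dimension, with a bilinear product. All groups are abelian, with neutral element $e$.

\subsection{Group-gradings}

A \emph{$G$-grading} on an algebra $\cB$ is a decomposition $\cB=\bigoplus_{g\in G}\cB_g$ with $\cB_g\cB_{g'}\subseteq\cB_{gg'}$. Its \emph{components} are the nonzero $\cB_g$, and their degrees form its \emph{support}. The set $\Gamma$ of components is called a \emph{group-grading}, and it is \emph{trivial} if $\Gamma=\{\cB\}$. An \emph{isomorphism} of $G$-graded algebras must preserve degrees, while an \emph{equivalence} is an algebra isomorphism that takes components onto components.

A subspace is \emph{graded} if it is the sum of its intersections with the components. If $\cV$ is a graded subspace, so are the ideal it generates and its annihilator $\Ann(\cV)=\{x\in\cB\mid x\cV=\cV x=0\}$. The algebra $\cB$ is \emph{graded-simple} if $\cB^2\neq0$ and its only graded ideals are $0$ and $\cB$. Then $\cB^2=\cB$ and $\Ann(\cB)=0$. For the trivial grading, graded-simple means simple.

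A group-grading $\Gamma'$ \emph{refines} $\Gamma$ if each component of $\Gamma'$ lies in one of $\Gamma$. In that case the components of $\Gamma$ are $\Gamma'$-graded, and every $\Gamma'$-graded subspace is $\Gamma$-graded. We call $\Gamma$ \emph{fine} if no other group-grading refines it.

\begin{lemma}\label{le:neutral}
If $\Ann(\cB)=0$ and a $K$-grading $\cB=\bigoplus_k\cB'_k$ refines a $G$-grading $\cB=\bigoplus_g\cB_g$, possibly with the same components, then $\cB'_e\subseteq\cB_e$.
\end{lemma}
\begin{proof}
Let $0\neq\cB'_e\subseteq\cB_g$. Some component $\cB'_k\subseteq\cB_{g'}$ has a nonzero product with $\cB'_e$, on one side or the other. This product lies in $\cB'_k$ and in $\cB_{gg'}$, so $g=e$.
\end{proof}

\subsection{Universal groups}

Let $\cB$ be $G$-graded with support $S$. A map $f$ from $S$ to a group is \emph{multiplicative} if $f(gg')=f(g)f(g')$ whenever $\cB_g\cB_{g'}\neq0$. The \emph{universal group} $U$ has generators $u_g$, $g\in S$, and relations $u_{gg'}=u_gu_{g'}$ whenever $\cB_g\cB_{g'}\neq0$. It depends only on the set of components. There is a homomorphism $\alpha:U\to G$ with $\alpha(u_g)=g$, so the $u_g$ are distinct and $\cB$ is $U$-graded with the same components. We say that $G$ is \emph{universal for $\cB$} if $\alpha$ is bijective. Equivalently, $S$ generates $G$ and every multiplicative map on $S$ extends to a homomorphism on $G$.

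If $G^i$ is universal for $\cB^i$, $i=1,2$, any equivalence $\varphi:\cB^1\to\cB^2$ matches generators and relations. Hence there is a unique isomorphism $\alpha_\varphi:G^1\to G^2$ with $\varphi(\cB^1_g)=\cB^2_{\alpha_\varphi(g)}$ for all $g$.

\subsection{Direct sums and free products}

\begin{lemma}\label{le:decomposition}
Let $\cB$ be a $G$-graded algebra.
\begin{enumerate}
\item If $\cB=\cB^1\oplus\cdots\oplus\cB^n$ for graded ideals $\cB^i$ that are graded-simple, then each graded ideal $\cJ$ is a sum of some of the $\cB^i$, and $\Ann(\cJ)$ is the sum of the others. In particular, the $\cB^i$ are the minimal graded ideals.
\item If $\cB$ is semisimple, it has such a decomposition, with all $\cB^i$ semisimple.
\end{enumerate}
\end{lemma}
\begin{proof}
Each algebra $\cB^i$ has zero annihilator. So if $\cJ$ has nonzero projection on $\cB^i$, then $0\neq\cJ\cB^i+\cB^i\cJ\subseteq\cJ\cap\cB^i$, and $\cB^i\subseteq\cJ$. Part (1) follows. If $\cB$ is semisimple, part (1) for the trivial grading gives $\cB=\cJ\oplus\Ann(\cJ)$ for every ideal $\cJ$, with both summands semisimple. Both are graded if $\cJ$ is, so (2) follows by induction on the number of simple ideals.
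\end{proof}

\begin{df}[\cite{CE}]
Let $\Gamma^i$ be a group-grading on $\cB^i$, $i=1,\ldots,n$, and grade $\cB^i$ by its universal group $U^i$, viewed as a subgroup of $U=U^1\times\cdots\times U^n$. The \emph{free product} of the $\Gamma^i$ is the group-grading on $\cB=\cB^1\oplus\cdots\oplus\cB^n$ given by $\cB_u=\bigoplus_i\cB^i_u$, $u\in U$.
\end{df}

Thus the free product keeps all the components of the $\Gamma^i$, except that the neutral ones are merged into $\cB_e=\bigoplus_i\cB^i_e$.

\section{Loop algebras and simple quotients}\label{se:loop}

For an algebra $\cA$ and a group $G$, grade $\cA\otimes\FF G$ by the subspaces $\cA\otimes g$. Multiplication by $t\in\FF G$ in the second factor will be written $x\mapsto xt$; it satisfies $(xt)y=(xy)t=x(yt)$. The algebra homomorphism
\[
\eps:\cA\otimes\FF G\longrightarrow\cA,\qquad a\otimes g\mapsto a,
\]
is injective on each $\cA\otimes g$.

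\begin{df}[\cite{ABFP}]
Let $\pi:G\to\overline G$, $g\mapsto\bar g$, be a surjective group homomorphism. The \emph{loop algebra} of a $\overline G$-graded algebra $\cA$ is the $G$-graded subalgebra
\[
L_\pi(\cA)=\bigoplus_{g\in G}\cA_{\bar g}\otimes g\ \subseteq\ \cA\otimes\FF G.
\]
\end{df}

It is stable under multiplication by $\ker\pi$, it is mapped onto $\cA$ by $\eps$, and its dimension is $\lvert\ker\pi\rvert\dim\cA$.

\subsection{The grading on a simple quotient}

The \emph{centroid} $C(\cA)$ is the algebra of linear maps $c:\cA\to\cA$ with $c(ab)=c(a)b=ac(b)$, and $\cA$ is \emph{central} if $C(\cA)=\FF$. The kernel and image of such a map are ideals, so $C(\cA)$ is a division algebra if $\cA$ is simple. If in addition $\FF$ is algebraically closed, every element of $C(\cA)$ that is algebraic over $\FF$ is therefore a scalar. In particular, finite-dimensional simple algebras over such a field are central.

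\begin{lemma}\label{le:schur}
Let $p:\cB\to\cA$ be a homomorphism onto a simple algebra, and let $f:\cB\to\cA$ be a linear map with $f(xy)=f(x)p(y)=p(x)f(y)$ for all $x,y\in\cB$. Then $f=c\circ p$ for a unique $c\in C(\cA)$.
\end{lemma}
\begin{proof}
If $p(x)=0$, then $f(x)p(y)=p(x)f(y)=0$ and $p(y)f(x)=f(y)p(x)=0$ for all $y$, so $f(x)\in\Ann(\cA)=0$. Hence $f=c\circ p$ for a unique linear map $c$, and the hypothesis says that $c\in C(\cA)$.
\end{proof}

The next theorem is the main step. It holds over any field and in any dimension.

\begin{theorem}\label{th:quotient}
Let $\cB$ be a graded-simple $G$-graded algebra and let $p:\cB\to\cA$ be a homomorphism onto a central simple algebra. Then there is a subgroup $H$ of $G$ such that $\cA_{gH}=p(\cB_g)$ defines a $G/H$-grading on $\cA$. Moreover, $\cB\cong L_\pi(\cA)$ as $G$-graded algebras, where $\pi:G\to G/H$ is the projection.
\end{theorem}
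\begin{proof}
The rule $x\mapsto p(x)\otimes g$, for $x\in\cB_g$, defines a nonzero homomorphism of $G$-graded algebras $\cB\to\cA\otimes\FF G$. It is injective by graded-simplicity, so we may assume that
\[
\cB=\bigoplus_{g\in G}p(\cB_g)\otimes g\qquad\text{and}\qquad p=\eps\vert_\cB.
\]
Call a graded subspace $\cV$ of $\cA\otimes\FF G$ a submodule if $\cB\cV+\cV\cB\subseteq\cV$. Then $\cB$ is a minimal nonzero submodule, and hence so is each translate $\cB t$, $t\in G$.

We claim that \emph{the sum of the distinct translates is direct}. If not, take a smallest dependent family of them, and translate it so that it has the form $\cB,\cB t_1,\ldots,\cB t_r$. Then $\cB$ has nonzero intersection with $\cB t_1\oplus\cdots\oplus\cB t_r$, so it is contained in this sum, and one of the projections $\theta:\cB\to\cB t_i$ is nonzero. This map preserves degrees and satisfies $\theta(xy)=\theta(x)y=x\theta(y)$. By Lemma \ref{le:schur}, $\eps\circ\theta=\lambda p$ for some $\lambda\in\FF$. For $x\in\cB_g$, the elements $\theta(x)$ and $\lambda x$ of $\cA\otimes g$ have the same image under $\eps$, so they are equal. Thus $\lambda\neq0$ and $\cB\subseteq\cB t_i$. By minimality $\cB=\cB t_i$, a contradiction.

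Let $H=\{t\in G\mid\cB t=\cB\}$. The part of degree $e$ of $\cB g^{-1}$ is $p(\cB_g)\otimes e$. Hence $\cA_{gH}=p(\cB_g)$ depends only on the coset $gH$ and, by the claim, the sum of the $\cA_{gH}$ is direct. As $p$ is a surjective homomorphism, these subspaces form a $G/H$-grading on $\cA$, and the formula displayed above reads $\cB=L_\pi(\cA)$.
\end{proof}

\subsection{Loop algebras of simple algebras}

In the rest of this section, $\pi:G\to\overline G$ is a surjective homomorphism with kernel $H$, $\cA$ is a simple algebra with a $\overline G$-grading, and $\cL=L_\pi(\cA)$. The group-gradings of $\cA$ and $\cL$ are denoted by $\overline\Gamma$ and $\Gamma$.

\begin{proposition}\label{pr:graded_simple}
The algebra $\cL$ is graded-simple.
\end{proposition}
\begin{proof}
From $\cA^2=\cA$ we get $\cL^2=\cL\neq0$. If $\cJ$ is a nonzero graded ideal, then $\eps(\cJ)$ is a nonzero ideal of $\cA$, so it equals $\cA$. Hence $\cA_{\bar g}=\sum_{h\in H}\eps(\cJ_{gh})$ for all $g$, that is, $\cL=\sum_{h\in H}\cJ h$. Therefore $\cL=\cL^2=\sum_h(\cJ h)\cL=\sum_h\cJ(\cL h)\subseteq\cJ$.
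\end{proof}

A second application of Theorem \ref{th:quotient} takes care of refinements.

\begin{proposition}\label{pr:fine}
If $\cA$ is central, then $\Gamma$ is fine if and only if $\overline\Gamma$ is fine.
\end{proposition}
\begin{proof}
Let $\overline\Gamma$ be fine and let $\Gamma'$ refine $\Gamma$. Then $\cL$ is graded-simple for $\Gamma'$ too. By Theorem \ref{th:quotient}, applied to $\Gamma'$ and $\eps:\cL\to\cA$, the subspaces $\eps(\cV)$, $\cV\in\Gamma'$, form a group-grading on $\cA$. It refines $\overline\Gamma$, so it equals $\overline\Gamma$. Thus, if $\cV\in\Gamma'$ lies in $\cL_g$, then $\eps(\cV)=\cA_{\bar g}$, and so $\cV=\cL_g$.

Conversely, let $\Gamma$ be fine and let a $K$-grading $\cA=\bigoplus_k\cA'_k$ refine $\overline\Gamma$. The subspaces $(\cA_{\bar g}\cap\cA'_k)\otimes g$ form a $(G\times K)$-grading on $\cL$ that refines $\Gamma$. Hence $0\neq\cA'_k\subseteq\cA_{\bar g}$ implies $\cA'_k=\cA_{\bar g}$.
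\end{proof}

\begin{proposition}\label{pr:universal}
The group $G$ is universal for $\cL$ if and only if $\overline G$ is universal for $\cA$.
\end{proposition}
\begin{proof}
Let $\overline S$ be the support of $\cA$. The support $S=\pi^{-1}(\overline S)$ of $\cL$ is a nonempty union of cosets of $H$, so it generates $G$ if and only if $\overline S$ generates $\overline G$. Also, $\cL_g\cL_{g'}\neq0$ if and only if $\cA_{\bar g}\cA_{\bar g'}\neq0$.

Let $G$ be universal and let $f$ be multiplicative on $\overline S$. Then $f\circ\pi$ is multiplicative on $S$, so it extends to a homomorphism on $G$. This homomorphism is constant on a coset of $H$, so it factors through $\overline G$ and gives an extension of $f$.

Now let $\overline G$ be universal, and let $U$ be the universal group of $\cL$. We must show that the surjection $\alpha:U\to G$, $u_g\mapsto g$, is injective. Fix $h\in H$ and put $r(g)=u_{gh}u_g^{-1}$ for $g\in S$. If $\cL_g\cL_{g'}\neq0$, then
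\[
u_{gg'}=u_gu_{g'}\qquad\text{and}\qquad u_{gg'h}=u_{gh}u_{g'}=u_gu_{g'h},
\]
so $r(gg')=r(g)=r(g')$. The sum of the $\cL_g$ over any fibre of $r$ is thus a graded ideal, and $r$ is constant by Proposition \ref{pr:graded_simple}. Call its value $\sigma(h)$. The identity $u_{gh}=u_g\sigma(h)$ shows that $\sigma:H\to U$ is a homomorphism with $\alpha(\sigma(h))=h$. It also shows that $\bar g\mapsto u_g\sigma(H)$ is a well-defined multiplicative map $\overline S\to U/\sigma(H)$. Extend this map to a homomorphism $\beta$ on $\overline G$. Then $\beta\circ\pi\circ\alpha$ is the projection $U\to U/\sigma(H)$, as one sees on generators. Hence $\ker\alpha$ lies in $\sigma(H)$, on which $\alpha$ is injective.
\end{proof}

\begin{remark}
In \cite[Corollary 3.4]{CE} this is stated for any graded algebra $\cA$, though it is used only for simple ones. Some hypothesis is needed. For $\cA=\FF a$ with $a^2=0$ and $\deg a=1\in\ZZ$, the group $\ZZ$ is universal, but the loop algebra for the projection $\ZZ\times\ZZ/2\to\ZZ$ has universal group $\ZZ^2$.
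\end{remark}

The last property is a form of Maschke's Theorem and its converse, and it is proved as for group algebras.

\begin{proposition}\label{pr:semisimple}
Let $\FF$ be algebraically closed. Then $\cL$ is semisimple if and only if $H$ is finite and $\chr\FF$ does not divide $\lvert H\rvert$. In that case $\cL$ is a direct sum of $\lvert H\rvert$ ideals isomorphic to $\cA$.
\end{proposition}
\begin{proof}
Let $\cL$ be semisimple, and let $\cJ\neq0$ be the ideal complementary to $\cL\cap\ker\eps$. Since $\cJ=\cJ^2$, we have $\cJ h=\cJ(\cJ h)\subseteq\cJ$ for $h\in H$. Take $0\neq x=\sum_ga_g\otimes g\in\cJ$. Then $xh-x\in\cJ\cap\ker\eps=0$, so $a_g$ is constant on each coset of $H$. Hence $H$ is finite and $0\neq\eps(x)\in\lvert H\rvert\cA$, so $\lvert H\rvert\neq0$ in $\FF$.

Conversely, let $\lvert H\rvert$ be finite and nonzero in $\FF$. The $\lvert H\rvert$ characters $\chi:H\to\FF^\times$ give orthogonal idempotents $z_\chi=\lvert H\rvert^{-1}\sum_h\chi(h)^{-1}h$, with sum $1$ and with $hz_\chi=\chi(h)z_\chi$. So $\cL$ is the direct sum of the nonzero ideals $\cL z_\chi$. As $\FF^\times$ is divisible, $\chi$ extends to a character of $G$. For $a\in\cA_{\bar g}$, the element $\chi(g)^{-1}a\otimes gz_\chi$ does not depend on the representative $g$. This defines a homomorphism from the simple algebra $\cA$ onto $\cL z_\chi$, which must be an isomorphism.
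\end{proof}

\section{Gradings up to isomorphism}\label{se:iso}

We can now prove \cite[Theorem 4.1]{CE}, together with the isomorphism criterion that completes it.

\begin{theorem}\label{th:iso}
Let $\FF$ be algebraically closed and let $G$ be an abelian group.
\begin{enumerate}
\item Every semisimple $G$-graded algebra is a finite direct sum of graded ideals that are semisimple and graded-simple. The summands are unique up to order.

\item Every finite-dimensional graded-simple $G$-graded algebra $\cB$ is isomorphic, as a $G$-graded algebra, to some $L_\pi(\cA)$, where $\pi:G\to\overline G$ has finite kernel $H$ and $\cA$ is a central simple quotient of $\cB$ with a $\overline G$-grading. The algebra $\cB$ is semisimple exactly when $\chr\FF$ does not divide $\lvert H\rvert$.

\item For $i=1,2$, let $H^i$ be a subgroup of $G$, with projection $\pi^i:G\to G/H^i$, and let $\cA^i$ be a simple algebra with a $G/H^i$-grading. Assume that both $\cA^i$ are central or that both $H^i$ are finite. Then $L_{\pi^1}(\cA^1)\cong L_{\pi^2}(\cA^2)$ as $G$-graded algebras if and only if $H^1=H^2$ and $\cA^1\cong\cA^2$ as $G/H^1$-graded algebras.
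\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) is Lemma \ref{le:decomposition}.

For (2), let $\cA$ be the quotient of $\cB$ by any maximal ideal. Since $\cB^2=\cB$, it is simple, and it is central because its dimension is finite. Theorem \ref{th:quotient} gives $\cB\cong L_\pi(\cA)$, and $H$ is finite because $\dim\cB=\lvert H\rvert\dim\cA$. Proposition \ref{pr:semisimple} gives the last assertion.

In (3) the conditions are plainly sufficient. Conversely, let $\psi:L_{\pi^1}(\cA^1)\to L_{\pi^2}(\cA^2)$ be an isomorphism of $G$-graded algebras. The homomorphism $p=\eps\circ\psi$ maps $\cA^1_{gH^1}\otimes g$ bijectively onto $\cA^2_{gH^2}$ for every $g$. For $h\in H^1$, Lemma \ref{le:schur} applied to $x\mapsto p(xh)$ gives
\begin{equation}\label{eq:chi}
p(xh)=\chi(h)p(x)\qquad\text{for all }x\in L_{\pi^1}(\cA^1),
\end{equation}
with $\chi(h)\in C(\cA^2)$. By uniqueness, $\chi$ is a homomorphism $H^1\to C(\cA^2)^\times$. Its values are scalars, either because $\cA^2$ is central or because they have finite order.

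If $x\neq0$ has degree $g$, the two sides of \eqref{eq:chi} are nonzero and have degrees $ghH^2$ and $gH^2$. Thus $H^1\subseteq H^2$, and $H^1=H^2$ by symmetry. Extend $\chi$ to a character of $G$ and define a linear map $\varphi:\cA^1\to\cA^2$ by
\[
\varphi(a)=\chi(g)^{-1}p(a\otimes g)\qquad\text{for }a\in\cA^1_{gH^1}.
\]
By \eqref{eq:chi} this does not depend on the representative $g$. The map $\varphi$ preserves products and takes each $\cA^1_{gH^1}$ bijectively onto $\cA^2_{gH^1}$, as required.
\end{proof}

\section{Fine group-gradings up to equivalence}\label{se:fine}

Throughout this section $\FF$ is algebraically closed, and $\ell$ is the least prime different from $\chr\FF$. So $\ell=3$ in characteristic $2$, and $\ell=2$ otherwise. We first decide when a free product is fine (compare \cite[Theorem 5.7]{CE}).

\begin{proposition}\label{pr:free}
Let $\cB^1,\ldots,\cB^n$ be graded-simple algebras with fine group-gradings $\Gamma^1,\ldots,\Gamma^n$, and assume that $\cB^i$ is central whenever $\Gamma^i$ is trivial. The free product $\Gamma$ on $\cB=\cB^1\oplus\cdots\oplus\cB^n$ is fine if and only if each isomorphism class occurs fewer than $\ell$ times among the trivially graded $\cB^i$.
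\end{proposition}
\begin{proof}
The trivially graded $\cB^i$ are simple and lie in $\cB_e$. If $\ell$ of them are isomorphic to $\cA$, their sum is isomorphic to $\cA\otimes\FF^\ell\cong\cA\otimes\FF C$, with $C$ cyclic of order $\ell$. So this sum has a nontrivial $C$-grading, whose free product with the remaining $\Gamma^i$ properly refines $\Gamma$.

Now assume the condition, and let $\Gamma'$ refine $\Gamma$. We show that each $\cB^i$ is $\Gamma'$-graded. If $\Gamma^i$ is not trivial, it has a component of degree different from $e$. This is a component of $\Gamma$, so it is $\Gamma'$-graded, and so is the ideal $\cB^i$ that it generates.

The sum $\cT$ of the trivially graded $\cB^i$ is the annihilator of the sum of the others, so it is $\Gamma'$-graded as well. By Lemma \ref{le:decomposition}, $\cT$ is a direct sum of ideals $\cJ$ that are graded-simple for $\Gamma'$, each of them a sum of some of the $\cB^i$. Apply Theorem \ref{th:quotient} to the projection of $\cJ$ onto one of these summands, and then Proposition \ref{pr:semisimple}. It follows that the summands of $\cJ$ are isomorphic and that their number $m$ is not divisible by $\chr\FF$. Since $m<\ell$, we get $m=1$.

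Thus $\Gamma'$ induces a group-grading on each $\cB^i$, which equals $\Gamma^i$ because $\Gamma^i$ is fine. By Lemma \ref{le:neutral}, all the $\cB^i_e$ lie in the neutral component for $\Gamma'$. Hence $\Gamma$ refines $\Gamma'$, and $\Gamma'=\Gamma$.
\end{proof}

We arrive at the classification of fine group-gradings, \cite[Corollary 5.8]{CE}.

\begin{theorem}\label{th:fine}
Let $\FF$ be algebraically closed.
\begin{enumerate}
\item Up to equivalence, the fine group-gradings on finite-dimensional semisimple algebras are exactly the free products of fine group-gradings on finite-dimensional semisimple graded-simple algebras $\cB^1,\ldots,\cB^n$ such that each isomorphism class occurs at most once (at most twice if $\chr\FF=2$) among the trivially graded $\cB^i$. The factors are unique up to order and equivalence.

\item Up to equivalence, the finite-dimensional graded-simple algebras whose group-grading is fine are exactly the loop algebras $L_\pi(\cA)$, where $\cA$ is a finite-dimensional simple algebra with a fine group-grading, graded by its universal group $\overline U$, and $\pi:U\to\overline U$ is a surjective homomorphism with finite kernel. The group $U$ is universal for $L_\pi(\cA)$, and this algebra is semisimple exactly when $\chr\FF$ does not divide $\lvert\ker\pi\rvert$.

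\item For $i=1,2$, let $\cA^i$ be a simple algebra graded by its universal group $\overline U^i$, and let $\pi^i:U^i\to\overline U^i$ be a surjective homomorphism. Assume that both $\cA^i$ are central (for instance, finite-dimensional) or that both kernels are finite. Then $L_{\pi^1}(\cA^1)$ and $L_{\pi^2}(\cA^2)$ are equivalent if and only if there are an equivalence $\varphi:\cA^1\to\cA^2$ and a group isomorphism $\beta:U^1\to U^2$ such that
\[
\pi^2\circ\beta=\alpha_\varphi\circ\pi^1.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $\Gamma$ be a fine group-grading on a finite-dimensional semisimple algebra $\cB$. Write $\cB=\cB^1\oplus\cdots\oplus\cB^n$ as in Lemma \ref{le:decomposition}, with induced group-gradings $\Gamma^i$, and let $\widetilde\Gamma^i$ be any group-grading that refines $\Gamma^i$. By Lemma \ref{le:neutral}, the free product of the $\widetilde\Gamma^i$ refines $\Gamma$, so it equals $\Gamma$. Restricting to $\cB^i$ gives $\widetilde\Gamma^i=\Gamma^i$. Hence the $\Gamma^i$ are fine and $\Gamma$ is their free product. Proposition \ref{pr:free} gives both the condition on the trivially graded factors and the converse. The factors are unique because they are the minimal graded ideals.

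(2) Let $\cB$ be finite-dimensional and graded-simple, with a fine group-grading, and grade it by its universal group $U$. Theorem \ref{th:iso}.(2) gives $\cB\cong L_\pi(\cA)$, with $\cA$ finite-dimensional and central simple and with $\ker\pi$ finite. All the remaining assertions, in both directions, are Propositions \ref{pr:graded_simple}, \ref{pr:fine}, \ref{pr:universal} and \ref{pr:semisimple}.

(3) Given $\varphi$ and $\beta$, the map $a\otimes u\mapsto\varphi(a)\otimes\beta(u)$ is an equivalence of the loop algebras. Conversely, let $\psi$ be such an equivalence. The groups $U^i$ are universal by Proposition \ref{pr:universal}, so we have the isomorphism $\beta=\alpha_\psi:U^1\to U^2$. If we identify the two groups by means of $\beta$, then $\psi$ preserves degrees. Theorem \ref{th:iso}.(3) now gives an algebra isomorphism $\varphi:\cA^1\to\cA^2$ with
\[
\varphi\bigl(\cA^1_{\pi^1(u)}\bigr)=\cA^2_{\pi^2(\beta(u))}\qquad\text{for all }u\in U^1.
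\]
So $\varphi$ is an equivalence, and $\alpha_\varphi\circ\pi^1$ agrees with $\pi^2\circ\beta$ on the support of $L_{\pi^1}(\cA^1)$, which generates $U^1$.
\end{proof}

Part (3) does not require the gradings to be fine. In \cite{CE} the centrality of the $\cA^i$ is implicit: the setting is finite-dimensional, and the proof invokes the isomorphism criterion for central simple algebras. We close with an example showing that centrality and finiteness of the kernels cannot both be dropped.

\begin{example}
Let $\FF=\CC$ and let $\KK$ be the function field of a smooth projective curve with no nontrivial automorphisms. The characters of a grading group separate its elements and act by automorphisms, so the only group-grading on $\cA^1=\KK$ is the trivial one. Choose a nonsquare $t\in\KK$ and let $\cA^2=\KK\oplus\KK\sqrt t$, graded by its universal group $\ZZ/2$. This grading is fine too: in any refinement $\KK$ has degree $e$, so the components are $\KK$-subspaces. The gradings on $\cA^1$ and $\cA^2$ are not equivalent. However, the loop algebras for $\ZZ\to0$ and $\ZZ\to\ZZ/2$ are both isomorphic to $\KK[x,x^{-1}]$, with $x$ of degree $1$.
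\end{example}

\end{document}
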